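\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BUC}{\operatorname{BUC}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\div}{\operatorname{div}}

\title{Sharp Well-posedness for a class of Free Boundary Problems\\ with Onset of a Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A model for the penetration of a solvent into a glassy polymer is studied in any dimension. The swollen phase is initially empty and its front obeys a kinetic law. Without curvature effects, a local solution was known to exist for uniformly positive boundary data $g\in\BUC^{4+\alpha}$. It is shown that all uniformly positive data in $\BUC^{1,\omega}$ generate a classical solution if and only if the modulus $\omega$ satisfies Dini's condition. The front is one derivative smoother than $g$ and is unique among all $C^1$ fronts of bounded slope. Classical solutions can cease to exist arbitrarily early, even for analytic data which are $C^1$-close to a constant. When the curvature term is present, local existence and uniqueness hold for all uniformly positive H\"older continuous data.
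\end{abstract}

\section{Introduction}
This paper deals with a one phase Free Boundary Problem in which the phase grows out of a fixed wall. It models case II diffusion of a solvent into a glassy polymer \cite{AS,GP}. In one space dimension the problem is well understood and has global solutions, see \cite{FMP,CE}. In higher dimensions the vanishing thickness of the phase makes the diffusion equation singular, and the front is governed by a Hamilton-Jacobi equation. The quasi-stationary problem in the plane was solved in \cite{G02}. The first well-posedness result for the full evolutionary problem is due to Guidotti \cite{G06}, and it appears to be the best one available. Webster and Guidotti \cite{WG1,WG2} later proved local stability of planar solutions for a two dimensional version of the model. Stefan problems with a kinetic condition and a non-empty initial phase are treated in \cite{FH}. For the related Hele-Shaw flow, Dallaston and McCue \cite{DM} give numerical and asymptotic evidence that the front forms corners.

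The concentration $u$ of the solvent is defined in the region $\Omega_t\subset\R^{n+1}$ between the wall $\Gamma_0=\R^n\times\{0\}$ and the front $\Gamma_t$. It satisfies
\begin{alignat*}{2}
\varepsilon u_t-\triangle_{x,y}u&=0&&\text{ in }\Omega_t,\\
u&=g&&\text{ on }\Gamma_0,\\
-\partial_\nu u=(1+\varepsilon u)V,\qquad V&=(1+\delta H)u\quad&&\text{ on }\Gamma_t,
\end{alignat*}
and $\Gamma_t=\Gamma_0$ at $t=0$. Here $V$ and $H$ are the normal speed and the mean curvature of the front, $\varepsilon>0$, $\delta\ge0$, and $g\geq g_0>0$ is the concentration in the reservoir. Replacing $u$ by $\varepsilon u$ and $t$ by $t/\varepsilon$ makes $\varepsilon=1$. Let the front be the graph $y=s(t,x)$ and put
\[
p=\nabla s,\quad \jp p=\sqrt{1+|p|^2},\quad U(t,x)=u(t,x,s(t,x)),\quad \partial_N=\partial_y-p\cdot\nabla,
\]
where $\nabla$ acts on $x\in\R^n$. The system becomes
\begin{alignat}{2}
u_t-\triangle_{x,y}u&=0&&\text{ for }0<y<s,\label{P1}\\
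u&=g&&\text{ for }y=0,\\
\partial_Nu&=-(1+U)s_t&&\text{ for }y=s,\\
s_t&=\jp p(1+\delta H)U,\qquad&& s(0,\cdot)=0,\label{P4}
\end{alignat}
with $H=\div(p/\jp p)$, the sign for which \eqref{P4} is parabolic when $\delta>0$.

The main theorem of \cite{G06} states that, for $\delta=0$ and $g\in\BUC^{4+\alpha}$, there is a local solution with $s(t)\in\BUC^{3+\alpha}$, which is unique in a space of singularly H\"older continuous functions. The following results are obtained here. The first four concern $\delta=0$.
\begin{itemize}
\item A local solution exists as soon as $\nabla g$ is Dini continuous. The front gains one derivative over the data: $g\in\BUC^{k+\gamma}$ gives $s(t)\in\BUC^{k+1+\gamma}$ for every $k\ge1$ (Theorem \ref{ex}).
\item Dini's condition is optimal. For every modulus of continuity $\omega$ which violates it, some $g\in\BUC^{1,\omega}$ admits no classical solution on any time interval (Corollary \ref{iff}).
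\item For Lipschitz data there is at most one solution whose front is a $C^1$ graph of bounded slope (Theorem \ref{uni}).
\item The existence result cannot be made global, even for analytic data which are $C^1$-close to a constant (Theorem \ref{blow}).
\item For $\delta>0$, a case left out in \cite{G06}, local existence and uniqueness hold for $g\in\BUC^\alpha$ and every $\alpha\in(0,1)$ (Theorem \ref{curv}).
\end{itemize}
The threshold has a simple heuristic explanation. At time $t$ the phase has thickness of order $t$, so that the front only sees averages of $g$ over distances of order $t$. If $\nabla g$ has modulus $\omega$, curvature is therefore produced at the rate $\omega(t)/t$. When this rate is not integrable, the characteristics of \eqref{P4} can focus immediately.

The splitting into a singular parabolic problem and a Hamilton-Jacobi equation solved by characteristics is taken from \cite{G06}. The abstract maximal regularity theory used there is replaced by local estimates at the scale of the layer. Proposition \ref{gain} adapts a known argument for semiconcavity \cite{CS}, and the uniqueness proof ends with an Osgood inequality, as in Yudovich's work on ideal fluids \cite{Y}. Section 2 fixes the setting, and Sections 3 and 4 treat the two halves of the system. Uniqueness, existence and non-existence are proved in Sections 5, 6 and 7.

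\section{Preliminaries and Setting}
Throughout, $g$ is bounded and $g\ge g_0>0$. Except in Subsection \ref{scurv}, $\delta=0$. The flux condition then reads $\partial_Nu=-\jp p\beta(U)$ with $\beta(U)=U(1+U)$. The letters $C$ and $\kappa$ denote large and small positive constants, and $\|\cdot\|$ is the supremum norm.

\begin{defn}\label{def}
A \emph{classical solution} on $[0,T)$ is a pair $(u,s)$ which satisfies \eqref{P1}--\eqref{P4} pointwise and has the following properties. The function $s$ is continuous, and it is positive and $C^1$ for $t>0$. The function $u\ge0$ is continuous on $\{0\le t<T,\ 0\le y\le s\}$ and smooth in the interior, and $\nabla_{x,y}u$ extends continuously to the front for $t>0$. Finally $u$ and $p$ are bounded for $0<t\le T'$ whenever $T'<T$.
\end{defn}

\begin{lem}\label{mp}
Let $s$ be as in Definition \ref{def}. Let $w$ be continuous and bounded above on $\{0\le t\le T',\ 0\le y\le s\}$, with spatial gradient continuous up to the front for $t>0$. Suppose that $w_t-\triangle_{x,y} w\le0$ classically, that $w\le0$ for $y=0$, and that $\partial_Nw\le0$ at the points of the front where $w>0$. Then $w\le0$.
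\end{lem}
\begin{proof}
The function $\Psi=\jp x+(1+\sup|p|)y+(n+1)t$ satisfies $\Psi_t-\triangle_{x,y}\Psi>0$ and $\partial_N\Psi>0$. Hence $w-\epsilon\Psi$ has no positive maximum for any $\epsilon>0$.
\end{proof}

For a classical solution, the lemma applies to $u-\|g\|$ and then to $g_0e^{-\lambda y}-u$ with $\lambda=(1+\|g\|)\sup\jp p$. It gives $g_0e^{-\lambda y}\le u\le\|g\|$. Consequently, on $[0,T']$,
\begin{equation}\label{adm}
s(0)=0,\qquad 1/L\le s_t\le L,\qquad |p|\le L,
\end{equation}
where $L\geq1$ depends only on $g_0$, $\|g\|$, $T'$ and $\sup|p|$. A continuous function $s$ which is $C^1$ for $t>0$ and satisfies \eqref{adm} is called \emph{admissible}.

For functions of $x$, let $d_hf=f(\cdot+h)-f$, let $[f]_\alpha$ be the H\"older seminorm, and set
\[
m_j(f,r)=\sup_{|h|\le r}\|d_h^jf\|,\qquad j=1,2.
\]
A \emph{modulus} is a bounded, continuous, concave, nondecreasing function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. It is \emph{Dini} if $\int_0^1\omega(r)\,dr/r<\infty$. The space $\BUC^{k,\omega}$ consists of those $g\in\BUC^k(\R^n)$ for which $m_1(\nabla^kg,r)\le C\omega(r)$. A modulus is \emph{regular} if it is constant on $[1,\infty)$ and $\omega(r)r^{-\gamma}$ is nonincreasing for some $\gamma\in(0,1)$. Up to a constant factor, every Dini modulus is dominated by a regular Dini modulus, namely by $\int_1^\infty\omega(\min\{\lambda r,1\})\lambda^{-3/2}d\lambda$.

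For bounded $f$ one has $m_2(f,\lambda r)\le(1+\lambda)^2m_2(f,r)$ and the inequalities of Marchaud type \cite[Chapter 5]{BS}
\begin{align}
m_1(f,r)&\le Cr\Bigl(\int_r^{R}m_2(f,\rho)\frac{d\rho}{\rho^2}+\frac{\|f\|}{R}\Bigr),\qquad r\le R,\label{M1}\\
m_1(\nabla f,r)&\le C\int_0^rm_2(f,\rho)\frac{d\rho}{\rho^2}.\label{M2}
\end{align}
If the last integral is finite, then $f\in\BUC^1$. For regular $\omega$ and $\gamma<\alpha<1$,
\begin{equation}\label{M3}
m_2(f,r)\le r\omega(r)\text{ for all }r>0\quad\Longrightarrow\quad[d_hf]_\alpha\le C|h|^{1-\alpha}\omega(|h|).
\end{equation}
Indeed, the Littlewood-Paley block of $f$ at frequency $1/\rho$ is $O(\rho\omega(\rho))$. Thus $[d_hf]_\alpha$ is bounded by a multiple of $\sup_\rho\min\{1,|h|/\rho\}\rho^{1-\alpha}\omega(\rho)$, and this supremum is attained at $\rho=|h|$. Also, for a $C^1$ function $\psi(t,x)$, mollification in $x$ at any scale $r$ gives
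\begin{equation}\label{T}
\|\nabla\psi(t)-\nabla\psi(t')\|\le C\sup_{[t',t]}\Bigl(m_1(\nabla\psi,r)+\frac{t-t'}{r}\,m_1(\psi_t,r)\Bigr).
\end{equation}

Three classical facts are needed about weak solutions of
\[
w_\sigma-\div(a\nabla w+F)-b\cdot\nabla w=f,
\]
where $a$ is uniformly elliptic and $a,b,F,f$ are bounded. Let $Q$ be a parabolic cylinder, or a half cylinder on whose flat side the normal component of $a\nabla w+F$ vanishes. Let $Q'$ be a smaller concentric one with the same top.
\begin{itemize}
\item[(E1)] One has $\sup_{Q'}w_+\le C(\|w_+\|_{L^2(Q)}+\|F\|+\|f\|)$, also for subsolutions. For some $\alpha_0\in(0,1)$, the norm of a solution in $C^{\alpha_0/2,\alpha_0}(Q')$ is at most $C(\|w\|+\|F\|+\|f\|)$. A H\"older estimate also holds up to a flat side carrying H\"older Dirichlet data. See \cite[Chapter III]{LSU}; half cylinders are handled by even reflection.
\item[(E2)] If $a,F\in C^{\alpha/2,\alpha}(Q)$ and $0<\alpha<1$, the norm of $w$ in $C^{(1+\alpha)/2,1+\alpha}(Q')$ is at most $C(\|w\|+\|F\|_{C^{\alpha/2,\alpha}}+\|f\|)$. See \cite{L}, and also \cite{DZ}.
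\item[(E3)] On $\R^{n+1}$ and for bounded elapsed time $\tau$, the fundamental solution is at most $C\tau^{-(n+1)/2}e^{-\kappa|Z-Z'|^2/\tau}$. It solves the adjoint equation in the source variables, and solutions are represented by means of it \cite{A}.
\end{itemize}

\section{Parabolic Estimates}
In this section $s$ is a given admissible function on $[0,T]$. Constants depend on $n$, $L$, an upper bound for $T$, and the exponents and bounds which appear in the hypotheses.

\subsection{The Fixed Domain}
Let $y=Y(t,x,\eta)$ map $0\le\eta\le1$ onto $0\le y\le s$, with $J=Y_\eta/t>0$. Put $D=(t\nabla,\partial_\eta)$ and $e=(0,\dots,0,1)$. For $v=u(t,x,Y)$ the heat equation takes the weak form
\begin{equation}\label{flat}
t^2Jv_t-tY_tv_\eta-D\cdot(ADv)=0,\qquad
A=\begin{bmatrix}JI&-\nabla Y\\-\nabla Y^{\top}&(1+|\nabla Y|^2)/J\end{bmatrix},
\end{equation}
and $e\cdot ADv=t\partial_Nu$ for $\eta=1$. Fix a smooth nondecreasing $\chi$ which vanishes on $[0,1/2]$ and equals $1$ on $[3/4,1]$. With $c=1/L$, choose
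\[
Y=ct\eta+\chi(\eta)(s-ct),\qquad\text{so that}\quad J=c+\chi'(\eta)(s/t-c)\ge c.
\]
Division by $J$ turns \eqref{flat} into $\cL v=0$, where
\[
\cL w=t^2w_t-D\cdot(aDw)-b\cdot Dw,\qquad a=A/J,\quad b=(aDJ+tY_te)/J.
\]
The matrix $a$ is a smooth function of $(\eta,s/t,p)$ and is uniformly elliptic. The vector $b$ is a smooth function of $(t,\eta,s/t,p,ts_t)$. Neither depends on $s$ for $\eta\le1/2$, and $J=c$ for $\eta\ge3/4$. The model problem is
\begin{equation}\label{lin}
\cL w=D\cdot F+f,\qquad w|_{\eta=0}=\phi(x),\qquad e\cdot(aDw+F)|_{\eta=1}=0.
\end{equation}
A solution of \eqref{lin} is understood to be a weak solution which is bounded and continuous on $(0,T]\times\R^n\times[0,1]$, with $Dw$ locally square integrable in $\{t>0,\ \eta>0\}$. A flux condition $\partial_Nu=-q(t,x)$ corresponds to $F=Ltq\,e$ and $f=0$.

Given $t_0\le T$, the variables
\[
\sigma=1/t_0-1/t,\qquad\xi=x/t_0,\qquad\eta
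\]
will be called \emph{rescaled}. Since $t^2\partial_t=\partial_\sigma$, the operator $\cL$ is uniformly parabolic in these variables on bounded intervals of $\sigma\le0$. Let $S(t_0)$ be the slab $-1\le\sigma\le0$, and let $|\cdot|_{\alpha,t_0}$ be the norm of $C^{\alpha/2,\alpha}(S(t_0))$ in the rescaled variables. Let $[w]_{1+\alpha,t_0}$ be the sum of the same norm of $Dw$ and of the $\frac{1+\alpha}2$-H\"older seminorm of $w$ in $\sigma$, both taken only over $\eta\ge1/2$. The function $s/t$ is uniformly Lipschitz in the rescaled variables. By \eqref{T} with $r=|t-t'|^{1/2}$,
\begin{equation}\label{T2}
|\nabla\psi|_{\alpha,t_0}\le C\sup_{S(t_0)}\bigl(\|\nabla\psi\|+t^\alpha[\nabla\psi]_\alpha+t\|\psi_t\|\bigr).
\end{equation}

\begin{prop}\label{basic}
For bounded $F,f$ and bounded, H\"older continuous $\phi$, problem \eqref{lin} has a unique solution. Suppose that $m_1(\phi,r)\le\mu(r)$, where $\mu$ is nondecreasing and $\mu(r)/r$ is nonincreasing. Put $\Lambda(t)=\mu(t)+\sup_{\tau\le t}(\|F(\tau)\|+\|f(\tau)\|)$.
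\begin{itemize}
\item[(a)] $\|w(t)-\phi\|\le C\Lambda(t)$.
\item[(b)] Two points of $S(t)\cap\{\eta\ge1/2\}$ at rescaled parabolic distance $d\le1$ carry values of $w$ which differ by at most $C\Lambda(t)d^{\alpha_0}$.
\item[(c)] If $|p|_{\alpha,t}\le M$ for all $t$, then $[w]_{1+\alpha,t}\le C\bigl(\Lambda(t)+\sup_{\tau\le t}|F|_{\alpha,\tau}\bigr)$.
\item[(d)] Part (a) holds for solutions given only for $t\ge t_1$ if $\|w(t_1)-\phi\|$ is added to $\Lambda$. It also holds if a term $\gamma_0w$ with bounded $\gamma_0\ge0$ is added to the left side of the condition at $\eta=1$, provided that $\|\phi\|$ is added to $\Lambda$.
\end{itemize}
\end{prop}
\begin{proof}
Fix $(t_0,x_0)$ and a number $\Lambda>\Lambda(t_0)$, and put
\[
\Phi=\phi(x_0)+2\Lambda(1+|x-x_0|/t_0),\qquad z=(w-\Phi)_+,\qquad\rho=e^{-\kappa|x-x_0|/t_0}.
\]
Then $z$ vanishes near $\eta=0$ and for large $|x|$. For $t\le t_0$ one has $|D\Phi|\le2\Lambda$. Hence $w-\Phi$ solves an equation of the form \eqref{lin} whose sources are bounded by $C\Lambda$. Test it with $Jz\rho$, and write $E=\int Jz^2\rho$, $I=\int|Dz|^2\rho$ and $R=\int\rho=Ct_0^n$, the integrals being over $(x,\eta)$. The term containing $aDJ$ cancels. Since $|tJ_t|+|Y_t|\le C$ and $|D\rho|\le\kappa\rho$,
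\[
\frac{t^2}2E'+\int\rho\,ADz\cdot Dz\le C(t+\kappa)\bigl(E+\sqrt{EI}\bigr)+C\Lambda\sqrt R\bigl(\sqrt E+\sqrt I\bigr).
\]
Poincar\'e's inequality in $\eta$ gives $E\le CI$. For small $\kappa$ it follows that
\[
t^2E'+\kappa_1E\le C_1t^2E+C\Lambda^2R
\]
with $\kappa_1>0$. Thus $\tilde E=e^{-C_1t}E$ satisfies $\tilde E_\sigma+\kappa_1\tilde E\le C\Lambda^2R$. It is bounded as $\sigma\to-\infty$, and so $E\le C\Lambda^2R$ for $t\le t_0$. Now (E1) gives $z(t_0,x_0,\cdot)\le C\Lambda$. The same argument applies to $-w$. This proves (a), and with it uniqueness.

In the first situation of (d), $z(t_1)=0$ and $z$ can be extended by zero. In the second, $\Phi>0$ and the additional term has the favorable sign wherever $z>0$. Parts (b) and (c) follow from (a) by applying (E1) and (E2) to $w-\phi(x_0)$ in the rescaled variables. For existence, solve the nonsingular problem on $[t_1,T]$ with initial value $\phi$ and let $t_1\to0$, using (d), (E1) and the local energy inequality.
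\end{proof}

\subsection{Tangential Regularity}
Suppose that $s_t=\jp pU$ for a given function $U$. Let $v$ solve \eqref{lin} with
\begin{equation}\label{F0}
\phi=g,\qquad F=F_0:=Lt\jp p\beta(U)e,\qquad f=0,
\end{equation}
and put $\hat U=v|_{\eta=1}$. For a solution of the Free Boundary Problem, $\hat U=U$.

\begin{prop}\label{tan}
Let $k\ge1$ and $0<\alpha<1$. Assume that $\|g\|_{W^{k,\infty}}$, $|\nabla^js|_{\alpha,t}$ for $1\le j\le k$, and $|\nabla^jU|_{\alpha,t}$ for $0\le j\le k-1$ are bounded by $M$.
\begin{itemize}
\item[(a)] For $0\le j\le k-1$ one has $\|\nabla^j(v(t)-g)\|+[\nabla^jv]_{1+\alpha,t}\le Ct$. In particular $|\nabla^k\hat U|_{\alpha,t}\le C$.
\item[(b)] Assume also that $|\nabla^kU|_{\alpha,t}\le M$, $\|\nabla^ks(t)\|\le Mt$ and $m_1(\nabla^kg,r)\le\omega(r)$, where $\omega$ is a modulus or a constant. With $\Lambda_h(t)=|h|(\omega(t)+t)+\sup_{\tau\le t}\tau\|d_h\nabla^ks(\tau)\|$,
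\begin{align}
\|d_h\nabla^{k-1}(\hat U(t)-g)\|&\le C\Lambda_h(t),\label{K1}\\
t^{1+\alpha}[d_h\nabla^k\hat U(t)]_\alpha&\le C\Lambda_h(t)+C\sup_{\tau\le t}\tau^{1+\alpha}[d_h\nabla^ks(\tau)]_\alpha.\label{K2}
\end{align}
\end{itemize}
\end{prop}
\begin{proof}
(a) For $j\le k-1$, the equation $s_t=\jp pU$ bounds $\nabla^js_t$, and hence $\nabla^js/t$. Therefore $|\nabla^ja|_{\alpha,t}+\|\nabla^jb\|\le C$ and $|\nabla^jF_0|_{\alpha,t}\le Ct$. For a multi-index $\iota$ of length $j$, the derivative $\partial_x^\iota v$ solves \eqref{lin} with the Lipschitz datum $\partial^\iota g$ and the sources
\[
F_\iota=\partial^\iota F_0+\sum_{0<i\le\iota}\binom\iota i\partial^ia\,D\partial^{\iota-i}v,\qquad
f_\iota=\sum_{0<i\le\iota}\binom\iota i\partial^ib\cdot D\partial^{\iota-i}v.
\]
The sums vanish for $\eta\le1/2$. By induction on $j$, $|F_\iota|_{\alpha,t}+\|f_\iota(t)\|\le Ct$, and Proposition \ref{basic} gives the claim. Each differentiation is justified by applying the same estimates to difference quotients first.

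(b) Let $|\iota|=k-1$. The function $d_h\partial^\iota v$ solves \eqref{lin} with $\mu=|h|\omega$ and
\[
F=d_hF_\iota+(d_ha)\,D\partial^\iota v(\cdot+h),\qquad f=d_hf_\iota+(d_hb)\cdot D\partial^\iota v(\cdot+h).
\]
Expand the differences by the product rule. A difference of $\nabla^iU$ with $i\le k-1$, or of $\nabla^ip$, $\nabla^is/t$ or $D\nabla^iv/t$ with $i\le k-2$, is $O(|h|)$ in $|\cdot|_{\alpha,t}$. For the remaining factors one has $\|d_h\nabla^{k-1}s/t\|\le C|h|$ and $\|d_h\nabla^is_t\|\le C(|h|+\|d_h\nabla^ks\|)$ for $i\le k-1$. The rescaled Lipschitz constant of $d_h\nabla^{k-1}s/t$ obeys the latter bound as well. Every term of $F$ and $f$ contains one factor of size $t$. Hence
\[
\|F(t)\|+\|f(t)\|\le Ct\bigl(|h|+\|d_h\nabla^ks(t)\|\bigr),\qquad|F|_{\alpha,t}\le Ct\bigl(|h|+|d_h\nabla^ks|_{\alpha,t}\bigr).
\]
Estimate the last norm by \eqref{T2}, and apply parts (a) and (c) of Proposition \ref{basic}.
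\end{proof}

\subsection{Sources Concentrated near the Front}
\begin{lem}\label{layer}
Assume that $|p|_{\alpha,t}+|s_t|_{\alpha,t}\le M$ and $\lambda>0$. Let $w$ solve \eqref{lin} with $\phi=0$ and $|F|+|f|\le t$, where $F$ and $f$ vanish outside $\{t\ge16\lambda,\ t(1-\eta)\le\lambda\}$. Then $\|w(t_0)\|\le C\lambda\log(e+t_0/\lambda)$ for all $t_0\le T$.
\end{lem}
\begin{proof}
Let $\sigma=1/t_0-1/t\le0$. For $j\ge1$, let $w_j$ be the solution whose sources are cut off to $-j<\sigma<-j+1$. It vanishes for $\sigma\le-j$. Consider it for $-j\le\sigma\le-j+2$, and rescale $x$ by the time $t_j$ which corresponds to $\sigma=-j$.

By repeated even reflection at $\eta=1$ and odd reflection at $\eta=0$, the Green function $\mathcal G$ of the problem satisfies the bound in (E3). In the source variables it solves the adjoint conormal problem, which has H\"older coefficients. Apply (E1) and (E2) on cylinders of radius $\sqrt\tau/8$. For source points with $\eta'\ge3/4$ this gives
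\[
|\mathcal G|+|D'\mathcal G|\le C\tau^{-(n+2)/2}e^{-\kappa|Z-Z'|^2/\tau}.
\]
The sources have size at most $Ct_j$ and occupy a layer of width at most $\lambda/t_j$. Therefore
\[
|w_j|\le Ct_j\int_0^2\tau^{-1/2}\min\Bigl\{1,\frac{\lambda}{t_j\sqrt\tau}\Bigr\}d\tau\le C\lambda\log(e+t_0/\lambda).
\]
Let $\psi_j(\sigma)$ be a Lipschitz cutoff which equals $1$ for $\sigma\le-j+1$ and $0$ for $\sigma\ge-j+2$, with $|\psi_j'|\le1$. Then $w-\sum\psi_jw_j$ solves \eqref{lin} with $F=0$ and $f=-\sum\psi_j'w_j$. Proposition \ref{basic}(a) completes the proof.
\end{proof}

\section{The Hamilton-Jacobi Equation}
In this section the speed $U$ is given, and the equation is
\begin{equation}\label{HJ}
s_t=\jp{\nabla s}\,U,\qquad s(0,\cdot)=0.
\end{equation}
Let $s_1,s_2$ be admissible solutions with speeds $U_1,U_2$. Their difference $\bar s$ satisfies $\bar s_t=B\cdot\nabla\bar s+\jp{p_2}(U_1-U_2)$ with a bounded continuous field $B$. Following a Peano integral curve of $-B$ back to $t=0$ gives
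\begin{equation}\label{comp}
\|s_1(t)-s_2(t)\|\le C\int_0^t\|U_1-U_2\|\,d\tau.
\end{equation}
Comparing $s$ with its translates yields in particular
\begin{equation}\label{slope}
\|p(t)\|\le C\int_0^t\|\nabla U\|\,d\tau.
\end{equation}

\begin{prop}\label{char}
Let $k\ge1$. Let $U$ and its $x$-derivatives up to order $k+1$ be continuous for $0<t\le T$, with $\|U(t)\|_{C^k}\le M$. If $\Theta=\int_0^T(1+\|\nabla^{k+1}U\|)\,dt$ is small enough in terms of $n,k,M$, then \eqref{HJ} has a solution with $\|s(t)\|_{C^{k+1}}\le C\Theta$ and
\[
m_2(\nabla^ks(t),r)\le Cr^2+C\int_0^tm_2(\nabla^kU(\tau),r)\,d\tau.
\]
\end{prop}
\begin{proof}
The characteristic system for $Z=(X,P)$ is
\[
\dot X=-U(t,X)P/\jp P,\qquad\dot P=\jp P\nabla U(t,X),\qquad Z(0)=(\xi,0).
\]
Cut off its right side $\mathcal V$ outside $|P|\le1$. Then $\|\mathcal V\|_{C^k}\le C(1+\|\nabla^{k+1}U\|)$, so that $\|Z(t)-Z(0)\|_{C^k}\le C\Theta$. For small $\Theta$ the map $X(t)$ is a diffeomorphism. The method of characteristics then gives a solution with $p=P\circ X^{-1}$ and the first bound.

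Second differences obey the rules
\begin{align*}
m_2(f_1f_2,r)&\le\|f_1\|m_2(f_2,r)+\|f_2\|m_2(f_1,r)+2m_1(f_1,r)m_1(f_2,r),\\
m_2(f\circ Z,r)&\le m_2(f,\|\nabla Z\|r)+\|\nabla f\|\,m_2(Z,r).
\end{align*}
The second is obtained by inserting the value of $f$ at the midpoint of $Z(\xi+h)$ and $Z(\xi-h)$. If $\|\nabla Z\|_{C^{k-1}}\le C$, the chain rule therefore gives
\begin{equation}\label{chain}
m_2(\nabla^{k-1}(f\circ Z),r)\le Cm_2(\nabla^{k-1}f,r)+C\|\nabla f\|_{C^{k-1}}\bigl(r^2+m_2(\nabla^{k-1}Z,r)\bigr).
\end{equation}
Moreover $m_2(\nabla^{k-1}\mathcal V,r)\le Cm_2(\nabla^kU,r)+C(1+\|\nabla^{k+1}U\|)r^2$. By \eqref{chain} and Gronwall's inequality, $m_2(\nabla^{k-1}Z(t),r)$ satisfies the asserted bound. Next apply \eqref{chain} to $X^{-1}=\operatorname{id}-(X-\operatorname{id})\circ X^{-1}$. The term with $X^{-1}$ on the right is absorbed because $\Theta$ is small. A last application to $P\circ X^{-1}$ finishes the proof.
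\end{proof}

A $C^1$ solution can be followed along characteristics in both time directions. This makes it more regular than its speed. For $|q|\le U$ put $Q(U,q)=\sqrt{U^2-|q|^2}$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{CS}
U\jp p+q\cdot p\ge Q(U,q),\qquad\text{with equality for }q=-Up/\jp p.
\end{equation}

\begin{prop}\label{gain}
Let $s$ be an admissible solution of \eqref{HJ} on an interval containing $I=[t_0-\theta,t_0+\theta]$, where $0<\theta<t_0$. Then, with $C=C(L)$ and for all $r>0$,
\[
m_2(s(t_0),r)\le C\frac{r^2}\theta+C\theta\sup_{t\in I}\bigl(m_2(U(t),r)+m_1(U(t),r)^2\bigr).
\]
\end{prop}
\begin{proof}
Since $m_2(s,r)\le2Lr$, it can be assumed that $r/\theta$ and $\sup_I m_1(U,r)$ are smaller than any given $\kappa(L)$. Peano's theorem provides a solution of $\dot X=-Up/\jp p$ on $I$ with $X(t_0)=x_0$. For $|h|\le r$ put $X_\pm=X\pm(1-|t-t_0|/\theta)h$. Let $Q_0,Q_\pm$ be the values of $Q(U(t,X),\dot X)$ along the three curves. By \eqref{CS}, the derivative of $s$ along $X$ equals $Q_0$, and along $X_\pm$ it is at least $Q_\pm$. The curves have the same end points. Hence
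\[
\int_{t_0-\theta}^{t_0}(Q_++Q_--2Q_0)\le s(t_0,x_0+h)+s(t_0,x_0-h)-2s(t_0,x_0)\le-\int_{t_0}^{t_0+\theta}(Q_++Q_--2Q_0).
\]
The arguments of $Q$ stay in a compact subset of $\{|q|<U\}$. Taylor's formula therefore bounds the integrand by $C(m_2(U,r)+m_1(U,r)^2+r^2/\theta^2)$.
\end{proof}

\section{Regularity and Uniqueness}
Let $g$ be Lipschitz and let $(u,s)$ be a classical solution on $[0,T)$. On each shorter interval $s$ is admissible, and $v=u(t,x,Y)$ solves \eqref{lin} with the data \eqref{F0}.

\begin{prop}\label{reg}
Let $T'<T''<T$ and $0<\alpha<1$. For $0<t\le T'$,
\begin{gather}
|p|_{\alpha,t}\le C,\qquad\|p(t)\|+\|v(t)-g\|+[v]_{1+\alpha,t}\le Ct,\label{R1}\\
|v_t|\le C/t\quad\text{for }\eta\ge3/4,\label{R2}\\
m_1(p(t),r)\le C\frac rt\log\Bigl(e+\frac tr\Bigr).\label{R3}
\end{gather}
For $\eta\geq3/4$, $v$ is $C^1$ in $t$. The constants depend only on $n,\alpha,g_0,\|g\|_{W^{1,\infty}},T',T''$ and $\sup_{t\le T''}|p|$.
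\end{prop}
\begin{proof}
\emph{Step 1.} Proposition \ref{basic} gives $\|v(t)-g\|\le Ct$ and $|U|_{\alpha_0,t}\le C$. Hence
\begin{equation}\label{boot}
m_2(U(t),r)+m_1(U(t),r)^2\le C(r/t)^{2\alpha}
\end{equation}
holds with $\alpha=\alpha_0/2$. Suppose that \eqref{boot} holds for some $\alpha<1$ and that $|U|_{\alpha,t}\le C$. For $r\le t$, apply Proposition \ref{gain} with $\theta=\kappa t(r/t)^{1-\alpha}$. On a slightly shorter time interval this gives $m_2(s,r)\le Ct(r/t)^{1+\alpha}$. By \eqref{M2} and \eqref{T2}, $|p|_{\alpha,t}\le C$, and Proposition \ref{tan}(a) gives $[v]_{1+\alpha,t}\le Ct$. In particular $U$ is Lipschitz for the rescaled parabolic distance, $|\nabla U|\le C$, and \eqref{boot} holds with $(1+\alpha)/2$ in place of $\alpha$. Every exponent below $1$ is reached after finitely many steps. Together with \eqref{slope} this proves \eqref{R1}.

\emph{Step 2.} Use the rescaled variables at $t_0$, in the region $\eta\ge1/2$. Fix $\vartheta<1$ with $\vartheta+\alpha_0/2>1$. By \eqref{R1}, $v/t_0$ is uniformly $\vartheta$-H\"older in $\sigma$. The same is true of $p$, by \eqref{T} with $r=|t-t'|$ and the bound $m_1(s_t,r)\le C(r/t)^\vartheta$. Hence it is true of the coefficients of $\cL$ and of $F_0/t_0$. Since $|Dv|\le Ct_0$, the difference $(v(\sigma)-v(\sigma-\tau))/t_0$ and the sources in its equation are $O(\tau^\vartheta)$. By (E1), its $\alpha_0$-H\"older norm on $\eta\ge3/4$ is $O(\tau^\vartheta)$. The second differences of $v/t_0$ in $\sigma$ are therefore $O(\tau^{\vartheta+\alpha_0/2})$. This implies that $v$ is $C^1$ in $\sigma$ with $|v_\sigma|\le Ct_0$, which is \eqref{R2}.

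\emph{Step 3.} Fix $T_1\in(T',T'')$. For $0<\epsilon\le1/4$ and $t\le T_1$ put
\[
M(t)=\sup_{\tau\le t}\tau^{1-\epsilon}[p(\tau)]_{1-\epsilon},
\]
which is finite by Step 1. The constants below are independent of $\epsilon$. Apply \eqref{K2} with $k=1$, $\alpha=1/2$ and constant $\omega$, and use $[d_hp]_{1/2}\le2[p]_{1-\epsilon}|h|^{1/2-\epsilon}$. For $r\le t$ the result is $m_2(\nabla U(t),r)\le C(1+M(t))(r/t)^{1-\epsilon}$. By \eqref{M1} with $R=t$,
\[
m_2(U(t),r)\le r\,m_1(\nabla U(t),r)\le C\epsilon^{-1}(1+M(t))(r/t)^{2-\epsilon}.
\]
For $r>t$ this is trivial. Now use Proposition \ref{gain} with $\theta=\vartheta t$, where $0<\vartheta\le\epsilon$, and then \eqref{M2}. They give
\[
M(t)\le C_1\vartheta\epsilon^{-1}M(t+\vartheta t)+C_1/\vartheta\qquad\text{if }t+\vartheta t\le T_1.
\]
Choose $\kappa\le1$ with $C_1\kappa\le1/4$ and $e^\kappa T'\le T_1$. Iterate from $t=T'$ with $\vartheta=\kappa\epsilon2^{-i}$, $i=0,1,\dots$. It follows that $M(T')\le4^{-j}M(T_1)+2C_1/(\kappa\epsilon)$ for every $j$, so that $M(T')\le C/\epsilon$. The choice $1/\epsilon=4\log(e+t/r)$ proves \eqref{R3}.
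\end{proof}

\begin{thm}\label{uni}
For Lipschitz $g\ge g_0>0$ there is at most one classical solution on any interval $[0,T)$. More precisely, let $(u_i,s_i)$, $i=1,2$, be classical solutions with such data $g_i$, and let $T'<T$. Then
\[
\sup_{t\le T'}\|s_1(t)-s_2(t)\|\le C\|g_1-g_2\|^\vartheta,
\]
where $C$ and $\vartheta>0$ depend only on the quantities listed in Proposition \ref{reg}.
\end{thm}
\begin{proof}
Use the same $L$ for both solutions, and put $\bar s=s_1-s_2$. It will be shown that, if $|\bar s|\le\lambda$ for $t\le t_0\leq T'$, then
\begin{equation}\label{log}
\|U_1(t_0)-U_2(t_0)\|\le C\|g_1-g_2\|+C\lambda\log(e+t_0/\lambda).
\end{equation}
Fix a smooth $\zeta_0:[0,\infty)\to[0,1]$ with $\zeta_0(0)=1$ which vanishes on $[1,\infty)$. Put $K=2L\|\zeta_0'\|$ and $t_1=16K\lambda$. For $t_0\le t_1$, \eqref{log} follows from $|u_i-g_i|\le Ct$. Otherwise work on $[t_1,t_0]$, and let $Y,J,A,\cL$ belong to $s_1$. Define
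\[
\zeta=\zeta_0\bigl(t(1-\eta)/(K\lambda)\bigr),\qquad\tilde Y=Y-\zeta\bar s,\qquad\tilde v=u_2(t,x,\tilde Y).
\]
The map $\tilde Y$ flattens the second domain and agrees with $Y$ outside the layer $\Sigma=\{t(1-\eta)\le K\lambda\}$. In $\Sigma$ one has $|\tilde J-c|\le c/2$ and $|\tilde Y_t|+|\nabla\tilde Y|\le C$. The image of $\Sigma$ lies in $\{s_2-y\le ct/4\}$. By \eqref{R1} and \eqref{R2}, $|D\tilde v|+t^2|\tilde v_t|\le Ct$ in $\Sigma$.

Subtract the two versions of \eqref{flat}. The function $w=v_1-\tilde v$ satisfies $\cL w=D\cdot F+f$, where $F$ and $f$ are supported in $\Sigma$ and bounded by $Ct$. At $\eta=1$ one has $w=U_1-U_2$ and
\[
e\cdot(aDw+F)=-\gamma_0w-LtB\cdot\nabla\bar s,
\]
where
\[
\gamma_0=Lt\jp{p_1}(1+U_1+U_2)\ge0,\qquad B=\beta(U_2)\frac{p_1+p_2}{\jp{p_1}+\jp{p_2}}.
\]
Let $B^\lambda$ be the mollification of $B$ in $x$ at scale $\lambda$. By \eqref{R3},
\[
tB\cdot\nabla\bar s=t\div(\bar sB^\lambda)+R,\qquad|R|\le Ct\,m_1(B,\lambda)\le C\lambda\log(e+t_0/\lambda).
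\]
The field $F'=L\bigl(-\zeta_\eta\bar sB^\lambda,\ \zeta t\div(\bar sB^\lambda)\bigr)$ is supported in $\Sigma$ and bounded by $Ct$, and $D\cdot F'=0$. After $F$ is replaced by $F+F'$, the boundary condition reads $e\cdot(aDw+F)=-\gamma_0w-LR$.

Let $w_1$ solve \eqref{lin} with $\phi=0$ and these $F,f$, extended by zero for $t<t_1$. Lemma \ref{layer} gives $|w_1|\le C\lambda\log(e+t_0/\lambda)$. The remainder $w-w_1$ solves the problem in Proposition \ref{basic}(d), with $\phi=g_1-g_2$, with $f=0$, and with the $\eta$-independent source $(LR+\gamma_0w_1|_{\eta=1})e$. At time $t_1$ it differs from $\phi$ by at most $Ct_1$. This proves \eqref{log}.

Let $\nu>\|g_1-g_2\|$ and $\lambda(t)=\nu+\sup_{\tau\le t}\|\bar s(\tau)\|$. By \eqref{comp} and \eqref{log},
\[
\lambda(t)\le\nu+C\int_0^t\lambda\log(e+T'/\lambda)\,d\tau.
\]
Osgood's lemma gives $\lambda(T')\le C\nu^\vartheta$. If $g_1=g_2$, then $s_1=s_2$. Hence $U_1=U_2$, and $v_1=v_2$ by Proposition \ref{basic}.
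\end{proof}

\section{Existence Results}
\subsection{The Problem without Curvature}
\begin{thm}\label{ex}
Let $k\ge1$, let $\omega$ be a Dini modulus, and let $g\in\BUC^{k,\omega}$ with $g\ge g_0>0$. There is $T>0$, depending only on $n,k,\omega,g_0$ and the norm of $g$, such that \eqref{P1}--\eqref{P4} with $\delta=0$ has a unique classical solution on $[0,T)$. It satisfies
\[
s\in C\bigl([0,T],\BUC^{k+1}\bigr)\cap C^1\bigl([0,T],\BUC^k\bigr),\qquad|u-g|\le Ct,\qquad|s-tg|\le Ct^2.
\]
If $\omega(r)=\min\{r,1\}^\gamma$ with $0<\gamma<1$, then $s(t)$ is bounded in $\BUC^{k+1+\gamma}$ and $s_t(t)$ is bounded in $\BUC^{k+\gamma}$.
\end{thm}
\begin{proof}
Uniqueness is Theorem \ref{uni}. It can be assumed that $\omega$ is regular with exponent $\gamma$ and that $m_1(\nabla^kg,r)\le\omega(r)$. Fix $\alpha\in(\gamma,1)$ and $L=\max\{1,2/g_0,3\|g\|\}$, and let $T\le1$. Put
\[
\theta(t,r)=(r/t)^{1+\alpha}\omega(t)\ \text{ for }r\le t,\qquad\theta(t,r)=\omega(r)\ \text{ for }r\ge t.
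\]
Since $\omega(r)r^{-\gamma}$ is nonincreasing, $t\le C\omega(t)$ and
\begin{equation}\label{theta}
\int_0^1\theta(t,r)\frac{dr}{r^2}\le C\frac{\omega(t)}t,\qquad\int_0^1\theta(t,r)\,dt\le Cr\omega(r).
\end{equation}
Let $\mathcal K$ be the set of functions $U$ on $(0,T]\times\R^n$ such that $g_0/2\le U\le2\|g\|$ and
\[
|\nabla^jU|_{\alpha,t}\le K_j\quad(0\le j\le k),\qquad m_2(\nabla^kU(t),r)\le K'\theta(t,r)+K''r\omega(r)\quad(r\le1).
\]
Here $K_0=7\|g\|$. The constants $K_1,\dots,K_k,K',K''$ will be chosen in this order, and $T$ last. The set $\mathcal K$ contains the constant $g_0$. It is convex, and compact for locally uniform convergence.

Let $U\in\mathcal K$. By \eqref{M1}, \eqref{M2} and \eqref{theta}, $\nabla^{k+1}U$ is continuous and
\[
\|\nabla^{k+1}U(t)\|\le C\bigl(K_k+K''+K'\omega(t)/t\bigr).
\]
This is integrable by Dini's condition. For small $T$, Proposition \ref{char} therefore provides a solution $s$ of \eqref{HJ} with $\|s(t)\|_{C^{k+1}}\le1$. It is admissible with constant $L$, and it is the only admissible solution by \eqref{comp}. Assume that $TK''\le1$. Then \eqref{theta} gives
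\begin{equation}\label{sN}
m_2(\nabla^ks(t),r)\le Nr\omega(r)\quad\text{for all }r>0,
\end{equation}
where $N$ depends only on $K_0,\dots,K_k,K'$. Define $\hat U$ by \eqref{F0}.

\emph{The map $U\mapsto\hat U$ preserves $\mathcal K$.} For $1\le j\le k$, the equation and \eqref{T2} bound $|\nabla^js|_{\alpha,t}$ in terms of $K_0,\dots,K_{j-1}$. Proposition \ref{tan}(a), with $j$ in place of $k$, then bounds $|\nabla^j\hat U|_{\alpha,t}$ in terms of the same constants. This bound is taken as $K_j$. The same proposition gives $\|v(t)-g\|+[v]_{1+\alpha,t}\le Ct$. Hence $g_0/2\le\hat U\le2\|g\|$ and $|\hat U|_{\alpha,t}\le K_0$ for small $T$.

Next, $\|\nabla^ks(t)\|\le Ct$, so that Proposition \ref{tan}(b) applies with a constant $C_2$ depending only on $K_0,\dots,K_k$. Since $\Lambda_h(t)\le C|h|\omega(t)$, \eqref{K1} gives
\begin{equation}\label{Ug}
\|\nabla^k(\hat U(t)-g)\|\le C_2\omega(t).
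\end{equation}
Thus $m_2(\nabla^k\hat U(t),r)\le C_2\omega(r)$ for $r\ge t$, after enlarging $C_2$. For $r\le t$, \eqref{K2}, \eqref{sN} and \eqref{M3} give
\[
m_2(\nabla^k\hat U(t),r)\le\sup_{|h|\le r}|h|^\alpha[d_h\nabla^k\hat U(t)]_\alpha\le C_2\theta(t,r)+C_2Nr\omega(r).
\]
The choice $K'=C_2$, $K''=C_2N$ makes $\hat U\in\mathcal K$.

\emph{The map is continuous.} Let $U_m\to U$ in $\mathcal K$. Along a subsequence, $s_m$ and its first derivatives converge locally uniformly for $t>0$, and the limit is the admissible solution with speed $U$. By (E1) and the local energy inequality, a further subsequence of $v_m$ converges locally uniformly to a solution of the limiting linear problem. That solution is unique.

The Schauder-Tychonoff theorem yields a fixed point. The function $u$ defined by $u(t,x,Y)=v$ is caloric. Its gradient is continuous up to the front and $|u-g|\le Ct$, so that $(u,s)$ is a classical solution. By \eqref{sN} and \eqref{M2}, the functions $\nabla^{k+1}s(t)$ have the common modulus of continuity $C\int_0^r\omega(\rho)\,d\rho/\rho$. Together with \eqref{Ug} and $s_t=\jp pU$, this gives the stated continuity in time and the expansion of $s$. In the H\"older case the common modulus is $Cr^\gamma$, and $m_2(\nabla^kU(t),r)\le Cr^\gamma$. The last assertion follows by \eqref{M1}.
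\end{proof}

\subsection{The Problem with Curvature}\label{scurv}
\begin{thm}\label{curv}
Let $\delta>0$, $0<\alpha<1$ and $g\in\BUC^\alpha$ with $g\ge g_0>0$. For some $T>0$, problem \eqref{P1}--\eqref{P4} has a unique classical solution with $s\in C^{1+\alpha/2,2+\alpha}([0,T]\times\R^n)$.
\end{thm}
\begin{proof}
Let $\|\cdot\|_\alpha$ and $\|\cdot\|_{2+\alpha}$ be the usual parabolic H\"older norms on $[0,T]\times\R^n$, where $T\le1$. Put $\mathcal B=\{U:\ U(0)=g,\ \|U\|_\alpha\le K\}$. Equation \eqref{P4} reads
\[
s_t-\delta U\triangle s=U\jp p-\delta U\jp p^{-2}\,\nabla^2s\,p\cdot p.
\]
If $s(0)=0$, then $\|p\|_\alpha\le CT^{1/2}\|s\|_{2+\alpha}$. For $U\in\mathcal B$ and $T\le T(K)$, Schauder theory for the Cauchy problem \cite[Chapter IV]{LSU} and the contraction principle therefore give a solution, which is unique by the maximum principle. It satisfies
\[
\|s\|_{2+\alpha}\le C_K,\qquad\|s_1-s_2\|_{2+\alpha}\le C_K\|U_1-U_2\|_\alpha,\qquad s_t(0)=g.
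\]
Take $T$ smaller if necessary. Then $1+\delta H>1/2$, and there is $L$, depending only on $g$ and $n$, such that
\begin{equation}\label{open}
2/L\le s_t\le L/2,\qquad|p|_{\alpha/2,t}+|(1+U)s_t|_{\alpha/2,t}\le L/2.
\end{equation}
Let $v$ solve \eqref{lin} with $\phi=g$, $F=Lt(1+U)s_te$ and $f=0$, and put $\hat U=v|_{\eta=1}$. By Proposition \ref{basic},
\[
\|v(t)-g\|+[v]_{1+\alpha/2,t}\le Ct^\alpha,
\]
where $C$ is independent of $K$.

In general, if $\|w(t)-\phi\|+[w]_{1+\alpha/2,t}\le Mt^\alpha$ for all $t$, then $\|w|_{\eta=1}\|_\alpha\le C(M+\|\phi\|_{C^\alpha})$. To see this, take two points at parabolic distance $d$, and let $t$ be the later of their times. If $d\le t/2$, both lie in $S(t)$ and the values differ by at most $CMt^\alpha d/t\le CMd^\alpha$. If $d>t/2$, compare both values with $\phi$. Consequently $\hat U\in\mathcal B$ for a suitable $K$.

Let $U_1,U_2\in\mathcal B$ and $\epsilon=\|U_1-U_2\|_\alpha$. The differences of $U$, $s_t$, $s/t$ and $p$ vanish at $t=0$ and are at most $C_K\epsilon t^{\alpha/2}$ in $|\cdot|_{\alpha/2,t}$. The function $v_1-v_2$ solves \eqref{lin} for $s_1$ with $\phi=0$ and the sources $(a_1-a_2)Dv_2+F_1-F_2$ and $(b_1-b_2)\cdot Dv_2$. In the norms of Proposition \ref{basic}(c) they are at most $C_K\epsilon t^{3\alpha/2}$. Hence $\|\hat U_1-\hat U_2\|_\alpha\le C_KT^{\alpha/2}\epsilon$. For small $T$ there is a unique fixed point in $\mathcal B$, and it gives a solution.

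Suppose that another solution in the stated class agrees with this one up to a time $t_*\in[0,T)$. Slightly beyond $t_*$ its speed $U=s_t/(\jp p(1+\delta H))$ is still of class $C^{\alpha/2,\alpha}$, and \eqref{open} holds with $L$ and $1/L$ in place of $L/2$ and $2/L$. These bounds are all that was used to prove $\hat U\in\mathcal B$. Thus $U$ is a fixed point in $\mathcal B$ on the longer interval, and the two solutions agree there as well.
\end{proof}

\section{Non-existence and Breakdown}
In this section $\delta=0$ again.

\begin{thm}\label{non}
Let $g(x)=G(|x_1|)$, where $G$ is Lipschitz and nondecreasing on $[0,\infty)$, $0<G(0)\le G\le\frac32G(0)$, and
\[
\int_0^1\frac{G'(r)}r\,dr=\infty.
\]
Then there is no classical solution on any interval $[0,T)$.
\end{thm}
\begin{proof}
Suppose that there is one. By Theorem \ref{uni} it is even in $x_1$ and independent of $x_2,\dots,x_n$. It can thus be assumed that $n=1$. Only small times are considered, and constants may depend on the solution. Put
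\[
\ell(t)=s(t,0),\qquad\bar s=s-\ell,\qquad\beta_0(t)=\beta(U(t,0)).
\]
Then $p(t,0)=U_x(t,0)=0$ and $\dot\ell=U(t,0)$. Proposition \ref{reg} gives $|\bar s|\le Ct|x|$, $|\dot\beta_0|\le C/t$ and $s=tg+O(t^2)$. In particular $\ell/2\le s\le7\ell/4$.

\emph{Step 1: a harmonic approximation.} Let $\psi(t,\cdot,\cdot)$ be the bounded harmonic function in $0<y<2\ell(t)$ which equals $g$ on both sides. It is obtained from $g$ by the Fourier multiplier $\cosh(\xi(\ell-y))/\cosh(\xi\ell)$, and $\psi_y=0$ for $y=\ell$. Since $g$ is Lipschitz, $|\psi-g|\le Ct$. Hence $|\nabla_{x,y}^j\psi|\le Ct^{1-j}$ for $j=1,2$ and $\ell/4\le y\le7\ell/4$. The $\ell$-derivative of the multiplier is $-\xi\sinh(\xi y)/\cosh^2(\xi\ell)$. Thus $\partial_\ell\psi$ is the convolution of $g'$ with a Schwartz kernel at scale $\ell$, and $|\psi_t|+t|\nabla_{x,y}\psi_t|\le C$ for $y\le7\ell/4$.

The function $w=u+\beta_0y-\psi$ vanishes for $y=0$ and satisfies
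\[
w_t-\triangle_{x,y} w=\dot\beta_0y-\psi_t=O(1),\qquad\partial_Nw=R:=\beta_0-\jp p\beta(U)-\psi_y+p\psi_x.
\]
On the front $|\psi_y|\le C|\bar s|/t$, and therefore $|R|\le C(t+|x|)$. For $t\le t_0$, with $t_0$ small, consider
\[
\Psi=\sqrt{t_0}\,y+(x^2y-y^3/3)/\sqrt{t_0}-y^2.
\]
It is nonnegative in the phase, $\Psi_t-\triangle_{x,y}\Psi=2$, and $\partial_N\Psi\ge\frac12(\sqrt{t_0}+x^2/\sqrt{t_0})$. Lemma \ref{mp} gives $|w|\le C\Psi$. Hence
\begin{equation}\label{wsmall}
|w|\le Ct_0^{3/2}\qquad\text{for }t\le t_0,\ |x|\le t_0.
\end{equation}

\emph{Step 2: a second order estimate on the axis.} Let $\rho=|x|/t\le1$. By \eqref{R1} and evenness, $|U_x|\le C\rho^{3/4}$ and $|p|\le C\min\{t,\rho^{7/8}\}\le Ct^{1/7}\rho^{3/4}$. Inserting these bounds into $R$ gives $|R|\le Ct^{1/7}\rho^{3/2}$. In particular $\nabla_{x,y}w$ vanishes at $(0,\ell(t))$ for every $t$. Put
\[
W(\tau,\xi,z)=t_0^{-1}w\bigl(t,x,s(t,x)-t_0z\bigr),\qquad t=t_0+t_0^2\tau,\quad x=t_0\xi,
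\]
for $-1<\tau\le0$, $z\geq0$ and $d:=|(\xi,z)|<\kappa$. Then $|W|\le Ct_0^{1/2}$ by \eqref{wsmall}, and $|\nabla_{\xi,z}W|\le Cd^{3/4}$ by \eqref{R1}. The equation for $W$ is
\begin{gather*}
W_\tau-\triangle_{\xi,z} W=\div F+f,\qquad W_z+F_2=0\ \text{ for }z=0,\\
F=\bigl(pW_z,\ pW_\xi+p^2W_z+R\bigr),\qquad f=t_0(\dot\beta_0y-\psi_t-s_tW_z).
\end{gather*}
Here $|F|\le Ct_0^{1/7}d^{3/2}$. Moreover $f=f_0(\tau)+f_1$ with $|f_0|\le Ct_0$ and $|f_1|\le Ct_0d^{3/4}$.

Extend $W$ evenly in $z$. It is the sum of $\int_{-1}^\tau f_0$, of the heat potentials of $\div F$ and $f_1$ with $F$ and $f_1$ cut off to the cylinder, and of a caloric function bounded by $Ct_0^{1/7}$. The planar heat kernel $\Gamma$ satisfies $\int_0^1|\nabla^j\Gamma(\tau,Z)|\,d\tau\le C|Z|^{-j}$ for $j\ge1$, with a logarithmic bound for $j=0$. Take the symmetric second difference with step $\xi$ at the origin, and split the potentials at $d=2|\xi|$. The contribution of $F$ is at most
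\[
Ct_0^{1/7}\Bigl(|\xi|^{5/2}+\xi^2\int_{2|\xi|}^1r^{-3}r^{3/2}\,r\,dr\Bigr)\le Ct_0^{1/7}\xi^2.
\]
That of $f_1$ is at most $Ct_0\bigl(|\xi|^{11/4}\log(1/|\xi|)+\xi^2\int_0^1r^{-1/4}dr\bigr)$. Since $W$ is even in $\xi$, it follows that $|W(0,\xi,0)-W(0,0,0)|\le Ct_0^{1/7}\xi^2$ for $|\xi|\le\kappa/4$. After decreasing $\kappa$, this means that
\begin{equation}\label{axis}
|w(t,x,s)-w(t,0,\ell)|\le Ct^{-6/7}x^2\qquad\text{for }|x|\le\kappa t.
\end{equation}

\emph{Step 3: production of curvature.} One has $\psi(t,\cdot,\ell)=g*P$, where $P(x)=(2\ell)^{-1}\operatorname{sech}(\pi x/2\ell)$. Hence
\[
\psi_x(t,x,\ell)=\int_0^\infty G'(r)\bigl(P(r-x)-P(r+x)\bigr)\,dr.
\]
The bracket is nonnegative for $x,r\ge0$. It is at least $\kappa xr/t^3$ for $x,r\in[0,t]$, because
\[
\operatorname{sech}(\lambda-\mu)-\operatorname{sech}(\lambda+\mu)=\frac{2\sinh\lambda\,\sinh\mu}{\cosh(\lambda-\mu)\cosh(\lambda+\mu)}.
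\]
Also $|\psi(t,x,s)-\psi(t,x,\ell)|\le C\bar s^2/t\le Ctx^2$. Combined with \eqref{axis}, this yields
\begin{equation}\label{prod}
U(t,x)-U(t,0)\ge-\beta_0\bar s+x^2\bigl(\kappa I(t)-Ct^{-6/7}\bigr),\qquad I(t)=t^{-3}\int_0^tG'(r)\,r\,dr,
\end{equation}
for $|x|\le\kappa t$ and $t\le2t_1$, where $t_1>0$ is small and fixed. By Fubini's theorem,
\[
\int_0^{t_1}I\,dt=\frac12\int_0^{t_1}G'(r)\Bigl(\frac1r-\frac r{t_1^2}\Bigr)dr=\infty.
\]

\emph{Step 4: the contradiction.} Since $\jp p\ge1$, one has $\bar s_t\ge U(t,x)-U(t,0)$. Integrate \eqref{prod} from $t=|x|/\kappa$, where $|\bar s|\le Cx^2$, to $t=t_1$. The integrating factor $\exp\int_0^t\beta_0$ is bounded above and below. It follows that
\begin{equation}\label{infty}
\bar s(t_1,x)/x^2\to+\infty\qquad\text{as }x\to0.
\end{equation}
On the other hand, let $X(t)=(2-t/t_1)x$ for $t_1\le t\le2t_1$ and small $x$. By \eqref{CS} and \eqref{prod},
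\[
\frac d{dt}\bar s(t,X)\ge U(t,X)-U(t,0)-C\dot X^2\ge-\beta_0\bar s(t,X)-C(t_1)x^2.
\]
Since $\bar s(2t_1,0)=0$, this gives $\bar s(t_1,x)\le C(t_1)x^2$, which contradicts \eqref{infty}.
\end{proof}

\begin{cor}\label{iff}
Let $\omega$ be a modulus. A local classical solution exists for every $g\in\BUC^{1,\omega}$ with $\inf g>0$ if and only if $\omega$ is Dini. If $\omega$ is not Dini, data without a solution can be found arbitrarily close in $\BUC^{1,\omega}$ to any constant $\bar g>0$.
\end{cor}
\begin{proof}
Sufficiency is Theorem \ref{ex}. For necessity, apply Theorem \ref{non} to
\[
G(r)=\bar g+\epsilon\int_0^r\omega\bigl(\min\{\rho,1-\rho\}_+\bigr)\,d\rho
\]
with small $\epsilon>0$. Since $\omega$ is subadditive, $m_1(\nabla g,r)\le2\epsilon\omega(r)$.
\end{proof}

To pass from these examples to smooth data, a bound on the slope is needed which does not depend on the solution.

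\begin{lem}\label{unif}
There are $T_*,C_*>0$ with $C_*T_*\le1/2$, depending only on $n$, $g_0$ and $\|g\|_{W^{1,\infty}}$, such that every classical solution on $[0,T)$ satisfies $\|p(t)\|\le C_*t$ for $t<\min\{T,T_*\}$.
\end{lem}
\begin{proof}
Suppose that $|p|\le1$ up to a time $t_1<\min\{T,1\}$. Then $L$ depends only on the listed quantities. For $t<t_1$ put $r_0=\frac18\min\{t,t_1-t\}$. By Proposition \ref{basic}(b), $m_1(U,r)\le C(r/r_0)^{\alpha_0}$ on the time interval $[t/2,t_1]$. For $r\le r_0$, apply Proposition \ref{gain} with $\theta=r_0(r/r_0)^{1-\alpha_0/2}$, followed by \eqref{M2} and \eqref{T}. This bounds the $\alpha_0/2$-H\"older norm of $p$, scaled to unit size, on the parabolic cylinders of radius $r_0$ which end at time $t$. On such a cylinder at the front, the oscillation of $v$ is at most $Ct(r_0/t)^{\alpha_0}$. Hence (E2) gives $\|\nabla U(t)\|\le C(t/r_0)^{1-\alpha_0}$. By \eqref{slope}, $\|p(t_1)\|\le C_*t_1$, where it can be assumed that $C_*\geq1$. The function $\|p(t)\|$ is continuous and tends to $0$ as $t\to0$, by \eqref{R1}. A continuity argument gives the claim with $T_*=1/(2C_*)$.
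\end{proof}

\begin{thm}\label{blow}
Let $\bar g>0$ and $\epsilon>0$. There is a real analytic $g$ with bounded derivatives of all orders and $\|g-\bar g\|_{C^1}<\epsilon$ whose maximal classical solution has a life span $T(g)\in(0,\epsilon)$. Its slope stays below $1/2$ up to the time $T(g)$.
\end{thm}
\begin{proof}
Let $g_*$ be a datum from Corollary \ref{iff} with $\|g_*-\bar g\|_{C^1}<\epsilon$ and $g_*\ge\bar g$. Let $g_m\to g_*$ be its Gaussian mollifications. They obey the same bounds, and $T(g_m)>0$ by Theorem \ref{ex}. It suffices to show that $T(g_m)\to0$, since Lemma \ref{unif} then gives the bound on the slope.

Otherwise a subsequence of the solutions exists on a common interval $[0,T)$ with $T\le T_*$. By Lemma \ref{unif}, the estimates \eqref{R1} hold on $(0,T/2]$ uniformly in $m$, with a common $L$. So do the H\"older estimates (E1) at the wall. Along a further subsequence, $s_m$, its first derivatives and $v_m$ converge locally uniformly for $t>0$, and so does $Dv_m$ for $\eta\ge1/2$. The limit satisfies $|v-g_*|\le Ct$ and is a classical solution with datum $g_*$. This contradicts Theorem \ref{non}.
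\end{proof}

\begin{rem}
Theorem \ref{blow} shows that the front cannot be continued as a $C^1$ graph of bounded slope. It does not describe the singularity, although \cite{DM} suggests a corner. Three further questions are not settled here: continuation as a weak solution, global existence for data which are close to a constant in a Dini class, and data $g$ which vanish somewhere.
\end{rem}

\begin{thebibliography}{99}
\bibitem{A} D. G. Aronson, \emph{Non-negative solutions of linear parabolic equations}, Ann. Scuola Norm. Sup. Pisa, 22 (1968), pp. 607--694.
\bibitem{AS} G. Astarita and G. C. Sarti, \emph{A class of mathematical models for sorption of swelling solvents in glassy polymers}, Polymer Eng. Sci., 18 (1978), pp. 388--395.
\bibitem{BS} C. Bennett and R. Sharpley, \emph{Interpolation of Operators}, Academic Press, 1988.
\bibitem{CS} P. Cannarsa and H. M. Soner, \emph{Generalized one-sided estimates for solutions of Hamilton-Jacobi equations and applications}, Nonlinear Anal., 13 (1989), pp. 305--323.
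\bibitem{CE} D. S. Cohen and T. Erneux, \emph{Free boundary problems in controlled release pharmaceuticals. I: Diffusion in glassy polymers}, SIAM J. Appl. Math., 48 (1988), pp. 1451--1465.
\bibitem{DM} M. C. Dallaston and S. W. McCue, \emph{Corner and finger formation in Hele-Shaw flow with kinetic undercooling regularisation}, arXiv:1406.2443.
\bibitem{DZ} H. Dong and H. Zhang, \emph{Conormal problem of higher-order parabolic systems}, arXiv:1401.7938.
\bibitem{FMP} A. Fasano, G. H. Meyer, and M. Primicerio, \emph{On a problem in the polymer industry: theoretical and numerical investigation of swelling}, SIAM J. Math. Anal., 17 (1986), pp. 945--960.
\bibitem{FH} A. Friedman and B. Hu, \emph{The Stefan problem with kinetic condition at the free boundary}, Ann. Scuola Norm. Sup. Pisa, 19 (1992), pp. 87--111.
\bibitem{G02} P. Guidotti, \emph{A 2-D free boundary problem with onset of a phase and singular elliptic boundary value problems}, J. Evol. Equ., 2 (2002), pp. 395--424.
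\bibitem{G06} P. Guidotti, \emph{A class of free boundary problems with onset of a new phase}, arXiv:math/0610771 (2006).
\bibitem{GP} P. Guidotti and J. A. Pelesko, \emph{Transient instability in case II diffusion}, J. Polymer Sci. B, 36 (1998), pp. 2941--2947.
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, and N. N. Ural'tseva, \emph{Linear and Quasilinear Equations of Parabolic Type}, Amer. Math. Soc., 1968.
\bibitem{L} G. M. Lieberman, \emph{H\"older continuity of the gradient of solutions of uniformly parabolic equations with conormal boundary conditions}, Ann. Mat. Pura Appl., 148 (1987), pp. 77--99.
\bibitem{WG1} M. Webster and P. Guidotti, \emph{Boundary dynamics of a two-dimensional diffusive free boundary problem}, Discrete Contin. Dyn. Syst., 26 (2010), pp. 713--736.
\bibitem{WG2} M. Webster and P. Guidotti, \emph{Nonlinear stability analysis of a two-dimensional diffusive free boundary problem}, Interfaces Free Bound., 12 (2010), pp. 293--310.
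\bibitem{Y} V. I. Yudovich, \emph{Non-stationary flow of an ideal incompressible liquid}, USSR Comput. Math. Math. Phys., 3 (1963), pp. 1407--1456.
\end{thebibliography}
\end{document}
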